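# A Short Completeness Proof for State-based Modal Logics for Free Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aloni, Anttila, and Yang gave natural deduction systems for bilateral state-based modal logic (BSML) and two of its extensions, and proved them strongly complete by three arguments based on Hintikka formulas. We give one short argument for all three systems, with the rules unchanged. It rests on a derivable equivalence between a conjunctive and a disjunctive normal form. Beyond classical propositional logic, it needs only the canonical model theorem for **K**. We also recover the expressive completeness of the two extensions.

## 1 Introduction

*Bilateral state-based modal logic* (BSML) was designed by Aloni [1] to explain *free choice* inferences such as the following:

> You may take the train or the bus. ⇝ You may take the train and you may take the bus.

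Its formulas are evaluated at sets of worlds, called *states*, and it has an atom NE saying that the state is nonempty. The inference above becomes the entailment from ◇((p ∧ NE) ∨ (q ∧ NE)) to ◇p ∧ ◇q.

The main theorem of Aloni, Anttila, and Yang [2], which builds on [3, 11], is that three natural deduction systems are sound and strongly complete. They are the systems for BSML, for its extension BSML(⩔) by the global disjunction, and for its extension BSML(⊘) by the emptiness operator. Their proof, the only one we know of, begins with expressive completeness theorems and then derives, within each of the two extended systems, a normal form that lists bisimulation types of states. BSML comes last: the normal form of BSML(⩔) is simulated in it by sets of *realizations*. The completeness arguments take more than thirty lemmas and propositions.

We prove the same theorem with six lemmas, starting from BSML. Let Eβ abbreviate ⊤ ∨ (β ∧ NE), which says that the classical formula β is true somewhere in the state. If each βᵢ implies α, then

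α ∧ Eβ₁ ∧ … ∧ Eβₙ  and  α ∨ (β₁ ∧ NE) ∨ … ∨ (βₙ ∧ NE)

are interderivable by the ordinary rules for ∧ and ∨. The first shape is closed under conjunction, the second is closed under disjunction, and a modality turns either into a classical formula. So BSML has a normal form inside its own language. Occurrences of ⩔ and ⊘ can be removed one at a time by case distinctions, and a single Lindenbaum argument then gives strong completeness for all three systems. No bisimulations, Hintikka formulas, disjoint unions, or realizations are needed.

Several ingredients come from earlier work. The closest method is Lück's [10], who axiomatizes team logics by reducing formulas to Boolean combinations of classical ones and then appealing to classical completeness. We take from him this strategy, the notation E, and the idea of passing between the two shapes. His calculi rely on Boolean negation and implication, which the present languages lack, and his modalities are different. A semantic counterpart of our normal form appears in Anttila and Knudstorp [4], who characterize BSML using conjunctions of a flat and an upward-closed formula. Resolving global disjunctions inside a theory is standard in inquisitive logic (see, for example, [6]). The treatment of NE and ⊘ as hidden global disjunctions comes from [2], and Lemmas 3.7(i), (iii), (iv) and 3.11 adapt short derivations given there; we prove them in full. Our contribution is to show that the reduction can be carried out with the restricted rules of [2], and that it settles the three systems together.

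Section 2 fixes the syntax and semantics. Section 3 states the systems and proves the theorem. Section 4 deduces the results on expressive power, and Section 5 concludes.

## 2 Bilateral State-based Modal Logic

**Definition 2.1 (Syntax).** The formulas of BSML are given by

φ ::= p | ⊥ | NE | ¬φ | φ ∧ φ | φ ∨ φ | ◇φ,

with p ranging over a countably infinite set of variables. BSML(⩔) adds the case φ ⩔ φ, and BSML(⊘) adds the case ⊘φ. The NE-free formulas of BSML are called *classical*.

The letters α, β, γ always denote classical formulas. We put ⊤ := ¬⊥ and □φ := ¬◇¬φ, and we let ○ stand for either ◇ or □.

**Definition 2.2 (Semantics).** A *state* on a Kripke model (W, R, V) is a set s ⊆ W. Write R[w] for the set of successors of w. *Support* (⊨) and *anti-support* (⫤) are defined as follows.

| Formula | s supports it iff | s anti-supports it iff |
|---|---|---|
| p | s ⊆ V(p) | s ∩ V(p) = ∅ |
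| ⊥ | s = ∅ | always |
| NE | s ≠ ∅ | s = ∅ |
| ¬φ | s ⫤ φ | s ⊨ φ |
| φ ∧ ψ | s ⊨ φ and s ⊨ ψ | s = t ∪ u for some t ⫤ φ, u ⫤ ψ |
| φ ∨ ψ | s = t ∪ u for some t ⊨ φ, u ⊨ ψ | s ⫤ φ and s ⫤ ψ |
| φ ⩔ ψ | s ⊨ φ or s ⊨ ψ | s ⫤ φ and s ⫤ ψ |
| ⊘φ | s ⊨ φ or s = ∅ | s ⫤ φ |
| ◇φ | for each w ∈ s, some nonempty t ⊆ R[w] supports φ | R[w] ⫤ φ for each w ∈ s |

We write Φ ⊨ ψ if every state, on any model, that supports all members of Φ supports ψ.

Thus s ⊨ □φ iff R[w] ⊨ φ for each w ∈ s.

**Fact 2.3.**

(i) An NE-free formula is supported by ∅, and its support passes to substates.

(ii) Support of a ⩔-free formula is preserved under unions of nonempty families of states.

(iii) s ⊨ α iff α is true, in the Kripke sense, at every world of s.

*Proof.* Use induction on formulas, treating support and anti-support together. The clauses for p and ◇ constrain each world of s separately, so they have all the properties in (i) and (ii). A decomposition s = t ∪ u can be intersected with a substate, and decompositions can be united componentwise. In (iii), anti-support corresponds to falsity at every world, and one decomposes s according to the truth values of the two subformulas. The other cases are immediate. ∎

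Put **Eβ := ⊤ ∨ (β ∧ NE)**. By Fact 2.3(iii),

s ⊨ Eβ  iff  β is true at some world of s  iff  s ⊭ ¬β.  (1)

Each of the three systems has its own kind of case distinction. The next definition covers them all.

**Definition 2.4 (Splitting).** A *context* C[·] is a formula with one hole, which lies outside the scope of every ¬ and ◇. We say that φ *splits into* φ₁ and φ₂ in each of the following situations.

| Type | φ | φ₁ | φ₂ |
|---|---|---|---|
| NE | C[ψ] | C[ψ ∧ NE] | C[ψ ∧ ⊥] |
| ⊘ | C[⊘ψ] | C[ψ] | C[⊥] |
| ⩔ | C[ψ ⩔ χ] | C[ψ] | C[χ] |

**Fact 2.5.** Suppose φ splits into φ₁ and φ₂. Then:

(i) s ⊨ φ iff s ⊨ φ₁ or s ⊨ φ₂;

(ii) s ⊨ ○φ iff s ⊨ ○φ₁ ∨ ○φ₂.

*Proof.* Item (i) is clear when C is just the hole, and it is preserved by the support clauses for ∧, ∨, ⩔, and ⊘. By (i), a singleton supports ○φ iff it supports ○φ₁ or ○φ₂. This gives (ii), since a state supports a formula ○χ iff all its singleton substates do. ∎

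## 3 Axiomatizations

### 3.1 The systems

We state the rules of [2] in linear notation. The arrow ⇒ separates premises from conclusion, and ⇔ marks a rule usable in both directions. A premise [φ]…χ is a subderivation of χ whose assumption φ is discharged. Its other open assumptions are its *side assumptions*.

**Definition 3.1 (Shared rules).** A rule marked † requires its side assumptions to be NE-free. A rule marked ‡ allows no side assumptions.

(a) Rules for ∧:

- φ, ψ ⇒ φ ∧ ψ;  φ ∧ ψ ⇒ φ;  φ ∧ ψ ⇒ ψ.

(b) Rules for ¬:

- ¬I†: [α]…⊥ ⇒ ¬α.
- ¬E: α, ¬α ⇒ β.
- ¬¬φ ⇔ φ;  ¬NE ⇔ ⊥;  ¬(φ ∧ ψ) ⇔ ¬φ ∨ ¬ψ;  ¬(φ ∨ ψ) ⇔ ¬φ ∧ ¬ψ.

(c) Rules for ∨:

- ∨I: φ ⇒ φ ∨ ψ, for NE-free ψ.
- ∨W: φ ⇒ φ ∨ φ.
- Com: φ ∨ ψ ⇒ ψ ∨ φ.
- Ass: φ ∨ (ψ ∨ χ) ⇒ (φ ∨ ψ) ∨ χ.
- ∨E†: φ ∨ ψ, [φ]…χ, [ψ]…χ ⇒ χ, for ⩔-free χ.
- ∨Mon†: φ ∨ ψ, [ψ]…χ ⇒ φ ∨ χ.

(d) Rules for ⊥ and NE:

- ⊥E: ⊥ ∨ φ ⇒ φ.
- Ctr: (⊥ ∧ NE) ∨ φ ⇒ ψ.

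(e) Basic modal rules:

- ◇Mon‡: [φ]…ψ, ◇φ ⇒ ◇ψ.
- □Mon‡: [φ₁, …, φₙ]…ψ, □φ₁, …, □φₙ ⇒ □ψ, for n ≥ 0.
- Inter: ¬◇φ ⇔ □¬φ.

(f) Interaction rules:

- Sep: ◇(φ ∨ (ψ ∧ NE)) ⇒ ◇ψ.
- Inst: □(φ ∧ NE) ⇒ ◇φ.
- Join: ○φ, ◇ψ ⇒ ○(φ ∨ ψ).

**Definition 3.2 (The three systems).** The *case rules* for a splitting of φ into φ₁ and φ₂ are

φ, [φ₁]…χ, [φ₂]…χ ⇒ χ  and  ○φ ⇒ ○φ₁ ∨ ○φ₂.

Each system consists of (a)–(f) and the following additions.

For BSML:

- the case rules for splittings of type NE (the translation rules of [2]).

For BSML(⊘):

- the case rules for splittings of type ⊘ (the ⊘-elimination rules of [2]);
- ⊘I: φ ⇒ ⊘φ and ⊥ ⇒ ⊘φ;
- ¬⊘φ ⇔ ¬φ, and the axiom ⊘NE.

For BSML(⩔):

- ⩔I: φ ⇒ φ ⩔ ψ and ψ ⇒ φ ⩔ ψ;
- ⩔E: φ ⩔ ψ, [φ]…χ, [ψ]…χ ⇒ χ;
- Distr: φ ∨ (ψ ⩔ χ) ⇒ (φ ∨ ψ) ⩔ (φ ∨ χ);
- Conv: ○(φ ⩔ ψ) ⇔ ○φ ∨ ○ψ;
- ¬(φ ⩔ ψ) ⇔ ¬φ ∧ ¬ψ, and the axiom ⊥ ⩔ NE.

Fix any one of the three systems. Formulas are taken from its language, ⊢ denotes derivability in it, and ⊣⊢ denotes provable equivalence.

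**Remark 3.3.** As in [2], we chain derivations freely: Φ ⊢ φ and Ψ, φ ⊢ χ give Φ, Ψ ⊢ χ. The restriction † does not prevent this. If φ contains NE, it is never a side assumption of a restricted rule, so the first derivation can be placed on top of the second. Otherwise, pass from φ to φ ⩔ φ, φ ∨ ⊥, or φ ∨ ⊘(⊥ ∧ NE), according to the system. Apply ⩔E to the first formula, or the case rule to the right disjunct of the others. Each resulting assumption is either φ ∨ (⊥ ∧ NE), which yields χ by Ctr, or an NE-free formula from which φ is recovered (using ∨Mon, Com, and ⊥E where needed).

**Theorem 3.4 (Soundness).** If Φ ⊢ ψ, then Φ ⊨ ψ.

*Proof.* Each rule preserves entailment. Fact 2.5 covers the case rules, Distr, and Conv.

By Fact 2.3(i), NE-free side assumptions remain supported in substates. This justifies ∨Mon and, with Fact 2.3(ii), ∨E. It also justifies ¬I, since no singleton substate can then support α. For ∨I, use s = s ∪ ∅. The premises of ¬E force s = ∅.

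For Sep, the part of the witness that supports ψ ∧ NE is a witness for ◇ψ. For Inst, R[w] is itself a witness. For Join, unite the witness for ◇ψ with the witness for ◇φ, or with R[w] if ○ is □. The remaining rules can be read off Definition 2.2. ∎

### 3.2 Completeness

Write ⊢_K for local derivability in the least normal modal logic **K**. We use the *canonical model theorem* [5, Section 4.2]: there is a Kripke model Mᶜ such that, for every set Δ ∪ {α} of classical formulas with Δ ⊬_K α, some world of Mᶜ makes all of Δ true and α false.

**Lemma 3.5.**

(i) (Monotonicity) If φ ⊢ ψ, then C[φ] ⊢ C[ψ] and ○φ ⊢ ○ψ.

(ii) Iterated ∨-disjunctions may be reordered and regrouped, and φ, ψ ⊢ φ ∨ ψ.

(iii) If Δ ⊢_K α, then Δ ⊢ α.

*Proof.* (i) Use induction on C. The step for ∨ uses ∨Mon and Com, and the steps for ∧, ⩔, and ⊘ use their introduction and elimination rules. For ○, use ◇Mon or □Mon.

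(ii) The first claim follows from Com, Ass, and (i). For the second, ∨W and (i) give φ ∧ ψ ⊢ (φ ∧ ψ) ∨ (φ ∧ ψ) ⊢ φ ∨ ψ.

(iii) On classical formulas the restrictions in (b) and (c) are vacuous, so (a)–(c) include classical propositional natural deduction. (Ex falso follows from ⊢ ¬⊥ and ¬E.) The rule □Mon gives necessitation and the K axiom, and Inter gives the duality of ◇ and □. ∎

We use this lemma without further mention. The next lemma is the proof-theoretic version of Fact 2.5.

**Lemma 3.6 (Splitting).** Suppose φ splits into φ₁ and φ₂. Then:

(i) Φ, φ ⊢ χ iff both Φ, φ₁ ⊢ χ and Φ, φ₂ ⊢ χ;

(ii) ○φ ⊣⊢ ○φ₁ ∨ ○φ₂.

*Proof.* By monotonicity, φ₁ ⊢ φ and φ₂ ⊢ φ. This gives "only if" in (i).

In BSML(⩔), the axiom ⊥ ⩔ NE gives ψ ⊢ (ψ ∧ NE) ⩔ (ψ ∧ ⊥). Also C[ψ ⩔ ψ′] ⊢ C[ψ] ⩔ C[ψ′], by induction on C, using Distr for ∨ and using ⩔E and ⩔I for ∧ and ⩔. Hence φ ⊣⊢ φ₁ ⩔ φ₂ for both types of splitting in this language. Now apply ⩔E and Conv.

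In the other two systems, ○φ₁ ∨ ○φ₂ ⊢ ○φ holds by monotonicity and ∨E. What remains are the case rules. These are primitive, except for splittings of type NE in BSML(⊘). There the axiom ⊘NE gives C[ψ] ⊢ C[ψ ∧ ⊘NE], and the latter formula has a splitting of type ⊘ into C[ψ ∧ NE] and C[ψ ∧ ⊥]. ∎

The first two items below say that Eβ behaves as a Boolean negation of ¬β, as (1) suggests.

**Lemma 3.7.**

(i) ¬β, Eβ ⊢ χ for every χ.

(ii) If Φ, ¬β ⊢ χ and Φ, Eβ ⊢ χ, then Φ ⊢ χ.

(iii) Eβ ⊢ NE.

(iv) ◇β ⊢ ◇(β ∧ NE).

*Proof.* (i) With side assumption ¬β, the rule ∨Mon turns Eβ into ⊤ ∨ (⊥ ∧ NE). Apply Ctr.

The other items use Lemma 3.6.

(ii) The theorem ¬β ∨ β splits into ¬β ∨ (β ∧ NE), which derives Eβ, and ¬β ∨ (β ∧ ⊥), which derives ¬β.

(iii) Eβ splits into Eβ ∧ NE and Eβ ∧ ⊥. The first derives NE. So does the second, by (i), since ⊥ ⊢ ¬β.

(iv) We have ◇β ⊢ ◇(β ∧ NE) ∨ ◇(β ∧ ⊥). The second disjunct derives ⊥ in **K**, so ⊥E removes it. ∎

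Call a formula *basic* if it has the form α ∧ Eβ₁ ∧ … ∧ Eβₙ with n ≥ 0. Call it *reduced* if it is built from classical formulas and NE using only ∧, ∨, ⩔, and ⊘. The *degree* of a reduced formula is its number of occurrences of ⩔ and ⊘. None of these occurrences is in the scope of ¬ or ◇. Therefore

a reduced formula of positive degree splits into two reduced formulas of smaller degree.  (2)

**Lemma 3.8 (Normal form).**

(i) Every reduced formula of degree 0 is provably equivalent to a basic formula.

(ii) Every formula is provably equivalent to a reduced formula.

Neither equivalence needs new variables.

We prove this lemma in Section 3.3, after showing how it yields the theorem.

**Theorem 3.9 (Strong completeness).** In each of BSML, BSML(⊘), and BSML(⩔), for every set Φ of formulas and every formula ψ, if Φ ⊨ ψ then Φ ⊢ ψ.

*Proof.* Suppose Φ ⊬ ψ. Derivations are finite, so Φ extends to a set Γ that is maximal with Γ ⊬ ψ. For every φ we then have

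φ ∉ Γ  iff  Γ, φ ⊢ ψ.

It follows that Γ is closed under ⊢. By Lemma 3.7(i) and (ii), Γ contains exactly one of ¬β and Eβ, for each β. By Lemma 3.6(i), if φ splits into φ₁ and φ₂, then

φ ∈ Γ  iff  φ₁ ∈ Γ or φ₂ ∈ Γ.  (3)

Let Δ be the set of classical formulas in Γ, and let s be the set of worlds of Mᶜ at which all of Δ is true. We claim that, for every φ,

φ ∈ Γ  iff  s ⊨ φ.  (4)

Both sides respect provable equivalence: the left by closure of Γ, the right by soundness.

*Classical formulas.* If α ∈ Γ, then s ⊨ α by Fact 2.3(iii). If α ∉ Γ, then Δ ⊬_K α. So α is false at some world of s, and s ⊭ α.

*Basic formulas.* By the previous case and (1),

Eβ ∈ Γ  iff  ¬β ∉ Γ  iff  s ⊭ ¬β  iff  s ⊨ Eβ.

Moreover, (4) passes from two formulas to their conjunction.

*Reduced formulas.* Use induction on the degree. Degree 0 is covered by Lemma 3.8(i). The induction step follows from (2), (3), and Fact 2.5(i).

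Lemma 3.8(ii) now gives (4) for all formulas. Since Φ ⊆ Γ and ψ ∉ Γ, the state s supports Φ but not ψ. ∎

### 3.3 Normal forms

For a classical formula α and a list B = (β₁, …, βₙ) of classical formulas, put

N(α, B) := α ∧ Eβ₁ ∧ … ∧ Eβₙ,

D(α, B) := α ∨ (β₁ ∧ NE) ∨ … ∨ (βₙ ∧ NE).

Call the pair (α, B) *tight* if βᵢ ⊢ α for every i. We have α, Eβ ⊢ E(α ∧ β) by ∨Mon, and E(α ∧ β) ⊢ Eβ by monotonicity. Replacing each βᵢ by α ∧ βᵢ therefore shows that every basic formula is provably equivalent to N(α, B) for some tight pair.

**Lemma 3.10 (Exchange).** If (α, B) is tight, then N(α, B) ⊣⊢ D(α, B).

*Proof.* For n = 0 both formulas are α, so let n ≥ 1.

⊢: With side assumption α, the rule ∨Mon replaces the disjunct ⊤ of Eβᵢ by α. So N(α, B) derives α ∨ (βᵢ ∧ NE) for each i. Since φ, ψ ⊢ φ ∨ ψ, it derives the disjunction of these n formulas. Collect the copies of α and merge them using α ∨ α ⊢ α.

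⊣: By tightness every disjunct of D(α, B) derives α, so D(α, B) ⊢ α by ∨E. For each i, regroup D(α, B) as φ ∨ (βᵢ ∧ NE) and weaken φ to ⊤. This gives Eβᵢ. ∎

**Lemma 3.11.** If (α, B) is tight, then ○N(α, B) ⊣⊢ ○α ∧ ◇β₁ ∧ … ∧ ◇βₙ.

*Proof.* ⊢: Monotonicity gives ○α and each ○Eβᵢ. Now ◇Eβᵢ ⊢ ◇βᵢ is an instance of Sep. For the box, Lemma 3.7(iii) and Inst first give □Eβᵢ ⊢ □(Eβᵢ ∧ NE) ⊢ ◇Eβᵢ.

⊣: Lemma 3.7(iv) gives each ◇(βᵢ ∧ NE). Starting from ○α, apply Join n times to obtain ○D(α, B). Then use Lemma 3.10. ∎

*Proof of Lemma 3.8.* (i) Use induction on the construction of the formula from classical formulas and NE by ∧ and ∨.

Classical formulas are basic. We have NE ⊣⊢ ⊤ ∧ E⊤, by ∨I in one direction and Lemma 3.7(iii) in the other. For the connectives, take tight pairs (α, B) and (α′, B′), and let BB′ be the concatenated list. Rearranging conjuncts gives

N(α, B) ∧ N(α′, B′) ⊣⊢ N(α ∧ α′, BB′).

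The pair (α ∨ α′, BB′) is tight. So Lemma 3.10 and a rearrangement of disjuncts give

N(α, B) ∨ N(α′, B′) ⊣⊢ D(α, B) ∨ D(α′, B′) ⊣⊢ D(α ∨ α′, BB′) ⊣⊢ N(α ∨ α′, BB′).

(ii) We first show that

if ρ is reduced, then ○ρ is provably equivalent to a classical formula.  (5)

Use induction on the degree of ρ. Degree 0 follows from (i) and Lemma 3.11. Otherwise split ρ into ρ₁ and ρ₂ as in (2). Then ○ρ ⊣⊢ ○ρ₁ ∨ ○ρ₂ by Lemma 3.6(ii), and the induction hypothesis applies to both disjuncts.

We now show, by induction on φ, that both φ and ¬φ are provably equivalent to reduced formulas.

- The formulas p, ¬p, ⊥, ¬⊥, and NE are reduced, and ¬NE ⊣⊢ ⊥.
- For φ = ¬ψ, use the induction hypothesis and ¬¬ψ ⊣⊢ ψ.
- If φ is ψ ∧ χ, ψ ∨ χ, ψ ⩔ χ, or ⊘ψ, then ¬φ is provably equivalent to ¬ψ ∨ ¬χ, ¬ψ ∧ ¬χ, ¬ψ ∧ ¬χ, or ¬ψ, respectively. The induction hypothesis and monotonicity handle both φ and ¬φ.
- For φ = ◇ψ, choose reduced ρ ⊣⊢ ψ and ρ′ ⊣⊢ ¬ψ. Then φ ⊣⊢ ◇ρ, and ¬φ ⊣⊢ □ρ′ by Inter. Apply (5).

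No step introduces a variable. ∎

This completes the proof of Theorem 3.9. For BSML, the argument also shows that the rules involving contexts can be dispensed with.

**Corollary 3.12.** The system for BSML, taken to be closed under chaining, remains sound and strongly complete when its case rules are replaced by Eβ ⇒ NE and ◇β ⇒ ◇(β ∧ NE).

*Proof.* The new rules are sound by Lemma 3.7 and Theorem 3.4. Reduced formulas of BSML have degree 0, so the proof of Lemma 3.8 uses the case rules only through the two new rules. Lemmas 3.5 and 3.7(i) do not use them at all. Hence every formula is still provably equivalent to a basic one.

Suppose Φ ⊬ ψ in the new system. Separating conjuncts, we may assume that Φ = Δ ∪ {Eβ : β ∈ Σ} for sets Δ and Σ of classical formulas, and that ψ is γ or Eγ.

If ψ = γ, then Δ ⊬ γ, and Δ ⊬ ¬β for each β ∈ Σ by Lemma 3.7(i). The worlds of Mᶜ satisfying Δ therefore form a state that supports Φ but not ψ.

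If ψ = Eγ, then Δ, β ⊬ γ for each β ∈ Σ, by ∨Mon. The worlds of Mᶜ satisfying Δ ∪ {¬γ} then form such a state. ∎

## 4 Expressive Power

The expressive completeness theorems of [2] played no part above. We derive them here, using Lemma 3.8 for invariance and the usual characteristic formulas [2, 8, 9] for definability.

Fix a finite set X of variables, and consider only formulas and models over X. We use a standard fact [5, 7]. For each k there is a finite set Hₖ of classical formulas such that every world satisfies exactly one of them, and two worlds are k-bisimilar iff they satisfy the same one. Such worlds agree on all classical formulas of modal depth at most k.

For a state s, let Tₖ(s) be the set of members of Hₖ true somewhere in s. States s and s′ are *k-bisimilar* if Tₖ(s) = Tₖ(s′). A *state property* is a class of pairs (M, s). It is *invariant under bounded bisimulation* if it is closed under k-bisimilarity for some k, and *union closed* if it is closed under unions of nonempty families of states on a model.

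**Theorem 4.1 (Expressive completeness).** BSML(⩔) expresses exactly the state properties invariant under bounded bisimulation. BSML(⊘) expresses exactly those among them that are union closed.

*Proof.* By Lemma 3.8, soundness, (1), (2), and Fact 2.5(i), the condition s ⊨ φ is a Boolean combination of finitely many conditions s ⊨ α. It is therefore invariant under k-bisimilarity once k bounds the modal depths of these α. Formulas of BSML(⊘) are union closed by Fact 2.3(ii).

Conversely, let P be closed under k-bisimilarity. If P is empty, ⊥ ∧ NE expresses it. Otherwise let S₁, …, Sₘ be the sets Tₖ(s) for (M, s) ∈ P, and put θⱼ := N(⋁Sⱼ, Sⱼ), where ⋁∅ := ⊥. Then s ⊨ θⱼ iff Tₖ(s) = Sⱼ. Hence θ₁ ⩔ … ⩔ θₘ expresses P.

Suppose P is also union closed, and put ζ := ⊘θ₁ ∨ … ∨ ⊘θₘ. A state supporting ζ is a union of states that are each empty or in P, so it is itself empty or in P. Conversely, every such state supports ζ. All empty states are k-bisimilar, so P contains all of them or none. Accordingly, ζ or ζ ∧ NE expresses P. ∎

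## 5 Conclusion

The three completeness theorems of [2] follow from one normal form, α ∧ Eβ₁ ∧ … ∧ Eβₙ, and one Lindenbaum argument. Whenever Φ ⊬ ψ, a countermodel is given by the worlds of the canonical model of **K** that satisfy a suitable classical theory. Corollary 3.12 removes the rules with contexts from the system for BSML. We have not determined whether an equally simple replacement exists for those of BSML(⊘).

## References

[1] Aloni, M., "Logic and conversation: the case of free choice," *Semantics and Pragmatics*, vol. 15 (2022).

[2] Aloni, M., A. Anttila, and F. Yang, "State-based modal logics for free choice," *Notre Dame Journal of Formal Logic*, vol. 65 (2024), pp. 367–413. arXiv:2305.11777.

[3] Anttila, A., *The Logic of Free Choice: Axiomatizations of State-based Modal Logics*, MSc thesis, University of Amsterdam, 2021.

[4] Anttila, A., and S. B. Knudstorp, "Convex team logics," arXiv:2503.21850.

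[5] Blackburn, P., M. de Rijke, and Y. Venema, *Modal Logic*, Cambridge University Press, 2001.

[6] Ciardelli, I., R. Iemhoff, and F. Yang, "Questions and dependency in intuitionistic logic," *Notre Dame Journal of Formal Logic*, vol. 61 (2020), pp. 75–115.

[7] Goranko, V., and M. Otto, "Model theory of modal logic," pp. 249–329 in *Handbook of Modal Logic*, Elsevier, 2007.

[8] Hella, L., K. Luosto, K. Sano, and J. Virtema, "The expressive power of modal dependence logic," pp. 294–312 in *Advances in Modal Logic*, vol. 10, College Publications, 2014.

[9] Kontinen, J., J.-S. Müller, H. Schnoor, and H. Vollmer, "A van Benthem theorem for modal team semantics," pp. 277–291 in *Computer Science Logic 2015*, LIPIcs vol. 41, 2015.

[10] Lück, M., "Axiomatizations of team logics," *Annals of Pure and Applied Logic*, vol. 169 (2018), pp. 928–969. arXiv:1602.05040.

[11] Yang, F., and J. Väänänen, "Propositional team logics," *Annals of Pure and Applied Logic*, vol. 168 (2017), pp. 1406–1441.
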